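\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\sem}{\setminus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Note on homogeneous $\cA$-harmonic functions in cones]
{Note on homogeneous $\cA$-harmonic functions in cones, with an explicit
solution in the complement of a ray}
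\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akman, Lewis, and Vogel classified the positive solutions of equations of
$p$-Laplace type which vanish on the boundary of a circular cone in $\R^n$.
For $p>n-1$ they showed that the degree of homogeneity is $1-(n-1)/p$ in the
complement of a ray, and they found the rate at which this value is
approached as the cone opens. We give a short proof of their whole theorem
from basic regularity theory. The solution in the complement of a ray turns
out to be a power of the support function of an explicit convex body.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $n\ge2$ and $0<\al\le\pi$ consider the cone
\[
K(\al)=\{x=(x_1,x')\in\R\times\R^{n-1}:\ x_1>|x|\cos\al\},
\]
so that $K(\pi)$ is the complement of a closed ray. We are interested in
positive solutions of the $p$-Laplace equation in $K(\al)$, and of its
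anisotropic relatives, which vanish on $\partial K(\al)\sem\{0\}$ and satisfy
\begin{equation}\label{hom}
u(tx)=t^{\la}u(x)\quad\text{for } t>0,\ x\in K(\al).
\end{equation}

For the $p$-Laplacian such functions go back to Krol' and Maz'ya \cite{KM},
who found how fast the positive degree tends to $0$ as $\al\to\pi$ when
$p\le n-1$. For $\al<\pi$, Tolksdorf \cite{To} obtained one solution of
positive degree and one of negative degree. Another approach is due to
Porretta and V\'eron \cite{PV}, and nonsmooth cones are treated by Gkikas and
V\'eron \cite{GV}. In the plane the degrees can be computed from an ordinary
differential equation (Krol' \cite{K}, Aronsson \cite{A}). In higher
dimensions few values are known, even in a half-space; see \cite{LMTW,Ll}.
The value $1-(n-1)/p$ for $K(\pi)$ was discovered by Akman, Lewis, and Vogel
\cite{ALV1,ALV2}. The purpose of this note is to simplify the proof of their
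theorem.

We write $\ip{\cdot}{\cdot}$ for the inner product, $B(z,r)$ for an open
ball, and $e_1=(1,0,\dots,0)$. Let $1<p<\infty$. As in \cite{ALV2}, the
function $f:\R^n\to[0,\infty)$ is $C^2$ away from $0$ and, for some
$a_1,a_2\ge1$,
\begin{equation}\label{f}
\begin{split}
(a)\quad& f(t\eta)=t^pf(\eta)\quad\text{for } t>0,\\
(b)\quad& a_1^{-1}|\eta|^{p-2}|\xi|^2\le\ip{D^2f(\eta)\xi}{\xi}
   \le a_1|\eta|^{p-2}|\xi|^2\quad\text{for }\eta\ne0,\\
(c)\quad& D^2f \text{ is Lipschitz on }\{1/2<|\eta|<2\},
   \text{ with } |D^3f|\le a_2 \text{ a.e. there}.
\end{split}
\end{equation}
It need not be even. Put $\cA=\nabla f$ and $\cL v=\nabla\cdot\cA(\nabla v)$.
A continuous weak solution $v\in W^{1,p}_{\rm loc}$ of $\cL v=0$ is called
$\cA$-harmonic. The numbers $p,n,a_1,a_2$ are the \emph{data}, and $X\approx Y$
means that $X/Y$ lies between two positive constants depending only on the
data. When $p>n-1$ we set
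\[
\la_0=1-\frac{n-1}{p},\qquad
\mu=\frac{p}{p-1}\,\la_0=\frac{p+1-n}{p-1},
\qquad\text{so that } 0<\la_0<\mu\le1 .
\]
The following is Theorem A of \cite{ALV2}.

\begin{mytheorem}\label{thmA}
Let $f$ satisfy \eqref{f} and let $0<\al\le\pi$, where $p>n-1$ if $\al=\pi$.
For each $i=1,2$ there is exactly one positive $\cA$-harmonic function $u_i$
in $K(\al)$ such that $u_i(e_1)=1$, $u_i$ vanishes continuously on
$\partial K(\al)\sem\{0\}$, and
\[
\lim_{x\to0}u_1(x)=0,\qquad \lim_{|x|\to\infty}u_2(x)=0 .
\]
The function $u_i$ satisfies \eqref{hom} with a degree $\la_i(\al)$. One has
$\la_2(\al)<0<\la_1(\al)$, and $|\la_i|$ is strictly decreasing in $\al$. If
$p>n-1$, then $\la_1(\pi)=\la_0$ and
\begin{equation}\label{rate}
\la_1(\al)-\la_0\approx(\pi-\al)^{\mu}\quad\text{for }\pi/2\le\al<\pi .
\end{equation}
\end{mytheorem}

\begin{remark}
In \cite{ALV2} uniqueness is deduced from the boundary Harnack theory of Lewis
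and Nystr\"om for Lipschitz domains and for sets of low dimension
\cite{LN1,LN2}, and from linear equations with $A_2$ weights. The value of
$\la_1(\pi)$ and \eqref{rate} come from the Hadamard formulas of
\cite{AGHLV,ALSV} for capacities and Green's functions, a reverse H\"older
inequality, and a further boundary Harnack inequality which is uniform as
$\al\to\pi$. None of this is used below. The only facts about the equation
that we quote are the classical ones in Lemma \ref{std}.
\end{remark}

The value of $\la_1(\pi)$ is explained by a formula, which we have not found
in the literature.

\begin{mytheorem}\label{thmB}
Let $f$ satisfy \eqref{f} with $p>n-1$, and put
\[
\cC=\{\eta\in\R^n: f(\eta)\le\eta_1\},\qquad
h(x)=\max_{\eta\in\cC}\ip{x}{\eta}.
\]
Then $h^{\la_0}$ is positive and $\cA$-harmonic in $K(\pi)$ and vanishes on
$\partial K(\pi)$.
\end{mytheorem}

\subsection{Outline of the proof of Theorems \ref{thmA} and \ref{thmB}}
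Theorem \ref{thmB} is a short computation with a Lagrange multiplier. A
perturbation of $h^{\la_0}$ gives the upper bound in \eqref{rate}. For the
lower bound we touch $(u_1+\tau)^{1/\la_0}$ from above by a translate of the
convex conjugate of $f$. At the contact point the equation forces the Hessian
of this function to be nonnegative, and its radial entry is the inequality we
want.

For uniqueness, one barrier shows that a solution $u$ with
$|\nabla u|\ge\kappa u/d$, where $d$ is the distance to the boundary, is the
only one of its type. We apply this first in a half-space and in the complement
of a line, where such solutions are explicit. A blow-up then gives the gradient
bound in $K(\al)$, and we apply the same result again. The cases $\al<\pi$ and
$\al=\pi$, and $i=1,2$, are handled together.

Several ingredients are borrowed. The existence proof follows
\cite[section 2]{ALV2}. The central role of the bound
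$|\nabla u|\ge\kappa u/d$ was recognized by Lewis and Nystr\"om \cite{LN1,LN2},
and the solution outside a line is the one in \cite{LN2}. Barriers for the
$p$-Laplacian near smooth boundaries and near flats appear in \cite{AKSZ,Lu}.
The proof of Lemma \ref{carl} is taken from De Silva and Savin \cite{DS}, and
Lemma \ref{bar} is a nonlinear relative of their ``almost positivity''
property. Powers of solutions serve as comparison functions in \cite{PV}, and
uniqueness is derived from rescaling and strong comparison in \cite{KV,ASS}.
For the boundary Harnack principle for $p$-harmonic functions in uniform
domains, which we do not need, see the recent preprint \cite{H}.

Section \ref{sec2} contains the basic estimates and existence. Uniqueness,
homogeneity, and monotonicity are proved in section \ref{sec3}, and Theorem
\ref{thmB} and \eqref{rate} in section \ref{sec4}. Section \ref{sec5} has two
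comments on the formula.

\section{Basic estimates and existence in Theorem \ref{thmA}}\label{sec2}

The letter $c\ge1$ denotes constants depending only on the data. Constants
$C\ge1$ may also depend on the cone and on other parameters that have been
fixed. By \eqref{f},
$\ip{\cA(\eta)}{\eta}=pf(\eta)\approx|\eta|^p$ and
$|\cA(\eta)|\approx|\eta|^{p-1}$. The equation is invariant under
translations, dilations, addition of constants, and multiplication by positive
constants. Subsolutions ($\cL v\ge0$) and supersolutions ($\cL v\le0$) are
continuous and are understood in the weak sense.

\begin{lemma}\label{std}
Let $O\subset\R^n$ be open.
\begin{enumerate}
\item[(i)] If $O$ is bounded, $v$ is a subsolution and $w$ a supersolution in
$O$, both are continuous on $\bar O$, and $v\le w$ on $\partial O$, then
$v\le w$ in $O$.
\item[(ii)] If $v\ge0$ is a subsolution in $B(z,2r)$ and $\gamma>0$, then
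$\sup_{B(z,r)}v^\gamma\le C(\gamma)r^{-n}\int_{B(z,2r)}v^\gamma$. If $v\ge0$ is
$\cA$-harmonic there, then $\sup_{B(z,r)}v\le c\inf_{B(z,r)}v$.
\item[(iii)] Let $z\in\partial O$. Suppose that $\R^n\sem O$ contains a solid
cone of height $r$ with vertex $z$, or that $p>n-1$ and $\R^n\sem O$ contains a
segment of length $r$ ending at $z$. If $v\ge0$ is $\cA$-harmonic in
$O\cap B(z,r)$ and vanishes continuously on $\partial O\cap B(z,r)$, then
$v(y)\le C(|y-z|/r)^\sigma\sup v$. Here $C$ and $\sigma>0$ depend on the data
and on the opening of the cone. If $O$ is bounded and each boundary point has
this property for some $r$, the Dirichlet problem with continuous boundary
values is solvable in $O$.
\item[(iv)] If $v$ is $\cA$-harmonic in $B(0,2)$, its $C^{1,\gamma}$ norm on
$B(0,1)$ is at most $c\sup|v|$, where $\gamma>0$ depends on the data. Locally
uniform limits of $\cA$-harmonic functions are $\cA$-harmonic.
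\item[(v)] An $\cA$-harmonic function $v$ is $C^2$ where $\nabla v\ne0$. If $v$
is positive and $\cA$-harmonic in $B(z,2r)$ and $|\nabla v|\ge\kappa v(z)/r$ in
$B(z,r)$, then $|D^2v(z)|\le C(\kappa)v(z)/r^2$.
\item[(vi)] If $v\le w$ are $\cA$-harmonic in a connected $O$ and one of them
has no critical point, then $v<w$ or $v\equiv w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i)--(iii) see \cite{S}, \cite{MZ}, and \cite[Chapters 3 and 6]{HKM}. (The
last reference takes $\cA$ to be odd, which plays no role in these results.)
For (iv) see \cite{T}. Where $\nabla v\ne0$, the difference quotients of $v$
solve uniformly elliptic linear equations with H\"older coefficients, and so
does $w-v$ near a contact point in (vi). Thus (v) and (vi) follow from the
Schauder estimates and the strong maximum principle \cite[Chapter 8]{GT}.
\end{proof}

We shall use two formulas for a $C^2$ function $w$ with $\nabla w\ne0$. First,
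if $g'>0$, then
\begin{equation}\label{chain}
\cL\big(g(w)\big)=g'(w)^{p-1}
\Big[\cL w+p(p-1)\frac{g''(w)}{g'(w)}f(\nabla w)\Big].
\end{equation}
In particular, if $p>n-1$ and $H>0$ is $C^2$ with $\nabla H\neq0$, then
\begin{equation}\label{crit}
H^{\la_0}\text{ is $\cA$-harmonic}\quad\Longleftrightarrow\quad
\cL H=(n-1)\,\frac{(p-1)f(\nabla H)}{H}.
\end{equation}
Second, suppose that $\zeta$ is $C^2$ and that at some point, for numbers
$m,\ell>0$, $\Lambda\ge1$, and $\gamma\le1/(2\Lambda)$,
\[
\frac{m}{\Lambda\ell}\le|\nabla w|\le\frac{\Lambda m}{\ell},\qquad
|D^2w|\le\frac{\Lambda m}{\ell^2},\qquad
\ell|\nabla\zeta|+\ell^2|D^2\zeta|\le\gamma m .
\]
Since $\cL w=\tr(D^2f(\nabla w)D^2w)$ and $|D^3f(\eta)|\le c|\eta|^{p-3}$, at
that point
\begin{equation}\label{pert}
|\cL(w+\zeta)-\cL w|\le C(\Lambda)\,\gamma\,m^{p-1}\ell^{-p}.
\end{equation}

Let $F(y)=\sup_\eta\,(\ip{y}{\eta}-f(\eta))$ be the convex conjugate of $f$. It
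is homogeneous of degree $p/(p-1)$ and $C^2$ away from $0$. Moreover
$F(y)\approx|y|^{p/(p-1)}\approx|y||\nabla F(y)|$, and
\begin{equation}\label{conj}
\cA(\nabla F(y))=y,\qquad D^2F=\big(D^2f(\nabla F)\big)^{-1},\qquad
F=(p-1)f(\nabla F).
\end{equation}

\begin{definition}
A cone $K$ is \emph{admissible} if it is a cone $K(\al)$ allowed in Theorem
\ref{thmA}, a half-space $\{\ip{x}{\nu}>0\}$, or, when $n\ge3$ and $p>n-1$, the
set $\R^n\sem\R e_1$. Let $d(x)$ be the distance from $x$ to $\partial K$. Let
$\cP(K)$ be the set of positive $\cA$-harmonic functions in $K$ which vanish
continuously on $\partial K\sem\{0\}$. A function $u\in\cP(K)$ is of
\emph{type $1$} if it tends to $0$ at the origin, and of \emph{type $2$} if it
tends to $0$ at infinity. It is \emph{nondegenerate}, with constant $\kappa>0$,
if $|\nabla u|\ge\kappa u/d$ in $K$.
\end{definition}

By Lemma \ref{std} (iv), (v), a nondegenerate $u$ satisfies
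\begin{equation}\label{nd}
\kappa u/d\le|\nabla u|\le cu/d,\qquad |D^2u|\le C(\kappa)u/d^2 .
\end{equation}

\begin{remark}\label{models}
The last two kinds of admissible cone carry explicit nondegenerate solutions of
type $1$. In a half-space take $\ip{x}{\nu}$. In $\R^n\sem\R e_1$ let $\tilde F$
be the conjugate of $f(0,\cdot)$ on $\R^{n-1}$ and put $H(x)=\tilde F(x')$. By
\eqref{conj} in $\R^{n-1}$, the last $n-1$ components of $\cA(\nabla H)$ form
the vector $x'$, and $H=(p-1)f(\nabla H)$. The first component does not depend
on $x_1$, so $\cL H=n-1$. By \eqref{crit}, $H^{\la_0}$ is $\cA$-harmonic. It is
nondegenerate because it is homogeneous of degree $\mu$ in $x'$.
\end{remark}

Let $|x-y|_K$ be the infimum of the lengths of paths joining $x$ to $y$ in $K$.
It is comparable to $|x-y|$ unless $K$ is the slit plane.

\begin{lemma}\label{carl}
For each admissible $K$ there are $N\ge1$ and $\sigma>0$ with the following
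property. If $v\in\cP(K)$, $R\ge1$, and $x,y\in K$ satisfy
$|x-y|_K\le R\,d(x)$ and $|y|\ge d(x)/R$, then, with $C=C(K,R)$,
\begin{equation}\label{two}
C^{-1}\Big(\frac{d(y)}{d(x)}\Big)^{N}\le\frac{v(y)}{v(x)}
\le C\Big(\frac{d(y)}{d(x)}\Big)^{\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $d(x)=v(x)=1$. Moving $y$ away from the boundary and then joining
it to $x$, we get a Harnack chain of at most $C(K)\log(2+R/\min\{1,d(y)\})$
balls. Hence
\begin{equation}\label{poly}
C^{-1}d(y)^N\le v(y)\le Cd(y)^{-N}.
\end{equation}
It remains to prove the upper bound in \eqref{two} when $d(y)<1/(10R)$. Let
$z\in\partial K$ be nearest to $y$ and let $B=B(z,1/(2R))$, so $0\notin\bar B$.
Let $\tilde v$ equal $v$ on the component of $K\cap B$ containing $y$, and $0$
elsewhere in $B$. Then $\tilde v$ is a subsolution in $B$, and
$\tilde v\le Cd^{-N}$ by \eqref{poly} with a larger $R$. So
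$\int_B\tilde v^{1/(2N)}\le C\int_Bd^{-1/2}\le C$. By Lemma \ref{std} (ii),
$\tilde v\le C$ in $B(z,1/(4R))$, and Lemma \ref{std} (iii) finishes the proof.
\end{proof}

Fix a unit vector $e\in K$. By \eqref{two} and Lemma \ref{std} (iv), a sequence
$v_j\in\cP(K)$ with $v_j(e)$ between two positive constants has a subsequence
converging in $C^1_{\rm loc}(K)$ to a member of $\cP(K)$. The proof of
\eqref{two} uses $v$ only in an annulus with radii $d(x)/C$ and $C|x|$. So the
same compactness holds if the $v_j$ are positive solutions, vanishing on
$\partial K$, only in annuli which exhaust $\R^n\sem\{0\}$.

\subsection{Existence in Theorem \ref{thmA}}
Let $K=K(\al)$. We construct $u_i\in\cP(K)$ of type $i$ with $u_i(e_1)=1$ such
that, for some $\beta>0$,
\begin{equation}\label{rad}
|\ip{x}{\nabla u_i(x)}|\ge\beta u_i(x)\quad\text{in }K .
\end{equation}

For $i=1$ put $Z=\bar B(0,1)\sem K$. Let $\omega$ be continuous on
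$\bar B(0,2)$, equal to $0$ on $Z$ and to $1$ on $\partial B(0,2)$, and
$\cA$-harmonic elsewhere. Then $0<\omega<1$ in $B(0,2)\sem Z$. By
\eqref{chain}, $-\exp(-L|x|)$ is a supersolution in $\{3/2<|x|<2\}$ for large
$L$. Hopf's argument with this barrier gives $\beta>0$ such that
\begin{equation}\label{star}
\omega(tx)\le t^\beta\omega(x)\quad\text{for }3/4\le t\le1
\end{equation}
when $|x|=2$. Since $tZ\subset Z$, comparison in $\{x\in B(0,2):tx\notin Z\}$
shows that \eqref{star} holds in all of $B(0,2)$. Let $u_1\in\cP(K)$ be a limit
of $\omega(r_jx)/\omega(r_je_1)$ with $r_j\to0$. Then
$u_1(tx)\le t^\beta u_1(x)$ for $3/4\le t\le1$, and by iteration for all
$0<t\le1$. So $u_1$ is of type $1$ and satisfies \eqref{rad}.

For $i=2$ and $R>4$ put $Z_R=\{x\notin K:|x|\ge2\}\cup\{|x|\ge R\}$. Let
$\omega_R$ be continuous, equal to $1$ on $\bar B(0,1)$ and to $0$ on $Z_R$, and
$\cA$-harmonic elsewhere. As $R\to\infty$, $\omega_R$ increases to a function
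$\omega$. By Lemma \ref{std} (iii), $\omega$ vanishes continuously on
$\{x\notin K:|x|\ge2\}$, so $0<\omega<1$ where it is $\cA$-harmonic. The barrier
$-\exp(L|x|)$ gives $\beta>0$ with $\omega_R(tx)\le\omega(tx)\le t^{-\beta}$ for
$|x|=1$ and $1\le t\le3/2$. Since $tZ_R\subset Z_R$, comparison yields
$\omega_R(tx)\le t^{-\beta}\omega_R(x)$ for $|x|\ge1$, and the same then holds
for $\omega$. A limit $u_2\in\cP(K)$ of $\omega(r_jx)/\omega(r_je_1)$ with
$r_j\to\infty$ satisfies $u_2(tx)\le t^{-\beta}u_2(x)$ for all $t\ge1$. So $u_2$
is of type $2$ and satisfies \eqref{rad}.

\section{A boundary barrier and uniqueness in Theorem \ref{thmA}}\label{sec3}

Let $K$ be admissible, let $e\in K$ be a unit vector, and put
$\Omega=K\cap\{1/2<|x|<2\}$. By \eqref{two}, every $v\in\cP(K)$ with $v(e)=1$
satisfies
\begin{equation}\label{ann}
C^{-1}d^N\le v\le Cd^\sigma\quad\text{in }\Omega .
\end{equation}

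\begin{lemma}\label{bar}
Given $\kappa>0$ and $M\ge1$, there is $\delta\in(0,1/3)$, depending only on
$\kappa$, $M$, $K$, $e$, and the data, for which the following holds. Let
$u,v\in\cP(K)$, with $u$ nondegenerate with constant $\kappa$. Let
$q=s\log(v/u)$, where $s=\pm1$, and let $0<\tau\le1$. If
\[
q\le0\ \text{ in }\Omega\cap\{d\ge\delta\},\qquad
q\le M\tau\log(1/d)\ \text{ in }T:=\Omega\cap\{d<\delta\},
\]
then $q\le\tau/2$ on $K\cap\partial B(0,1)$.
\end{lemma}

\begin{proof}
We may assume $u(e)=1$. Put $k=1/(2N)$. By \eqref{ann}, for small $\delta$,
\begin{equation}\label{uk}
C^{-1}d^{1/2}\le u^k\le1/2\quad\text{in }\Omega\cap\{d\le\delta\}.
\end{equation}
In $\Omega$ define
\[
\phi=\frac{(|x|-1)^2}{(|x|-\frac12)(2-|x|)},\qquad
b=u\exp\big(s\tau(\phi+\tfrac12-u^k)\big),
\]
and note that $|\nabla\phi|^2+|D^2\phi|\le c(1+\phi)^4$. As $\phi=0$ on the unit
sphere, it suffices to show that for each $\ep>0$ the open set
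$G=\{x\in T:s(v-b)>\ep\}$ is empty.

On $G$ we have $q>\tau(\phi+\frac12-u^k)\ge\tau\phi$, and therefore
\begin{equation}\label{phi}
\phi\le M\log(1/d)\quad\text{in }G .
\end{equation}
Since $s(v-b)\le\max\{u,v\}$ in $T$, the set $G$ stays away from $\partial K$.
By \eqref{phi} it then stays away from the spheres $|x|=1/2$ and $|x|=2$. Also
$s(v-b)\le0$ on $\Omega\cap\{d=\delta\}$. So $\bar G\subset T$ and
$s(v-b)=\ep$ on $\partial G$. If we show that $s\cL b\le0$ in $G$, then
comparison of $b$ with $v-s\ep$ proves that $G$ is empty.

Write $b=w\exp(s\tau\phi)$, where $w=g(u)$ and
$g(t)=t\exp(s\tau(\frac12-t^k))$. For $t^k\le1/2$ we have $g'(t)\approx1$ and
\[
s\,\frac{g''(t)}{g'(t)}
=-\tau kt^{k-1}\Big(1+\frac{k}{1-s\tau kt^k}\Big).
\]
So \eqref{chain}, \eqref{nd}, and \eqref{uk} give
\begin{equation}\label{gain}
s\cL w\le-C^{-1}\tau\,d^{1/2}\,u^{p-1}d^{-p}\quad\text{in }T .
\end{equation}
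Fix $x\in G$. Then $b$ is a positive constant times $w+\zeta$, where
$\zeta=w\,[\exp(s\tau(\phi-\phi(x)))-1]$. At $x$, by \eqref{nd} and \eqref{phi},
\[
d|\nabla\zeta|+d^2|D^2\zeta|\le C\tau\,d\,(1+\phi)^4u\le C\tau\,d^{3/4}u .
\]
For small $\delta$ we may apply \eqref{pert} with $m=u(x)$ and $\ell=d(x)$. It
gives $|\cL(w+\zeta)-\cL w|\le C\tau\,d^{3/4}u^{p-1}d^{-p}$ at $x$. If $\delta$
is small enough, independently of $\tau$, this error is less than the gain in
\eqref{gain}. Hence $s\cL b(x)<0$.
\end{proof}

\begin{lemma}\label{uniq}
Let $K$ be admissible and let $u,v\in\cP(K)$ be of the same type. If $u$ is
nondegenerate, then $v/u$ is constant.
\end{lemma}

\begin{proof}
Put $q=\log(v/u)$ and $q_r(x)=q(rx)$. Let $D_r=K\cap B(0,r)$ for type $1$ and
$D_r=K\sem\bar B(0,r)$ for type $2$. Comparison of $v$ with multiples of $u$
shows that
\begin{equation}\label{mp}
\inf_{K\cap\partial B(0,r)}q\ \le\ q\ \le\ \sup_{K\cap\partial B(0,r)}q
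\quad\text{in }D_r .
\end{equation}
Dilations preserve $\cP(K)$ and the constant $\kappa$ of $u$, and adding a
constant to $q$ amounts to multiplying $v$ by a constant.

We first show that $q$ is bounded. By \eqref{ann} there is $M\ge1$, independent
of $r$, such that $|q_r-q_r(e)|\le M\log(1/\min\{d,1/3\})$ in $\Omega$. Take
$\delta$ from Lemma \ref{bar}, and apply that lemma with $\tau=1$ to
$\pm(q_r-q_r(e))-M\log(1/\delta)$. It follows that the oscillation of $q$ on
$K\cap\partial B(0,r)$ is bounded independently of $r$. By \eqref{mp} the same
is true in $D_r$, and these sets exhaust $K$.

Now choose $r_j$, tending to $\infty$ for type $1$ and to $0$ for type $2$, so
that $u(r_jx)/u(r_je)$ and $v(r_jx)/u(r_je)$ converge in $C^1_{\rm loc}(K)$ to
$\bar u,\bar v\in\cP(K)$. Then $\bar u$ is nondegenerate and
$q_{r_j}\to\bar q=\log(\bar v/\bar u)$ locally uniformly. Suppose $q$ is not
constant. Then $\bar q$ cannot be identically equal to both $\sup q$ and
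$\inf q$. After changing the signs of $q$ and $\bar q$ if necessary, we have
$\bar q\not\equiv m:=\sup q$. By Lemma \ref{std} (vi), $\bar q<m$ in $K$. So there
is $\tau\in(0,1]$ such that $q_{r_j}\le m-\tau$ in $\Omega\cap\{d\ge\delta\}$ for
all large $j$. Since $q_{r_j}-m+\tau\le\tau$ everywhere, Lemma \ref{bar} applies
to this function and gives $q\le m-\tau/2$ on $K\cap\partial B(0,r_j)$. By
\eqref{mp}, $q\le m-\tau/2$ in $K$, which contradicts the definition of $m$.
\end{proof}

\subsection{Uniqueness in Theorem \ref{thmA}}
Let $K=K(\al)$ and let $u=u_i$ be the function constructed in section
\ref{sec2}. By Lemma \ref{uniq} we only have to show that $u$ is nondegenerate.
Otherwise there are $x_j\in K$ with $d_j|\nabla u(x_j)|/u(x_j)\to0$, where
$d_j=d(x_j)$. By \eqref{rad}, $d_j/|x_j|\to0$. Let $z_j\in\partial K$ be nearest
to $x_j$. We may assume that $(x_j-z_j)/d_j$ tends to a unit vector $\nu$. Put
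\[
U_j(y)=u(z_j+d_jy)/u(x_j).
\]
If $\al=\pi$ and $n\ge3$, let $K'=\R^n\sem\R e_1$. In all other cases let
$K'=\{\ip{y}{\nu}>0\}$. The vertex of $(K-z_j)/d_j$ goes to infinity, and
$\partial K$ is smooth away from its vertex. So $U_j$ is defined on any compact
subset of $K'$ for large $j$, and $d(z_j+d_jy)/d_j$ tends to the distance $d'(y)$
from $y\in K'$ to $\partial K'$.

Apply \eqref{two} with $x=x_j$. A subsequence of $U_j$ converges in
$C^1_{\rm loc}(K')$ to a positive $\cA$-harmonic function $U$, and
$U\le C(R)(d')^\sigma$ in $K'\cap B(0,R)$ for each $R$. Thus $U\in\cP(K')$ is of
type $1$, and $\nabla U(\nu)=0$. But by Lemma \ref{uniq}, $U$ is a positive
multiple of the solution in Remark \ref{models}, which has no critical point.
This contradiction proves uniqueness.

\subsection{Homogeneity and monotonicity}
By uniqueness, $u_i(tx)=u_i(te_1)u_i(x)$ for $t>0$. So $t\mapsto u_i(te_1)$ is
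continuous and multiplicative, and hence equals $t^{\la_i}$. The types of $u_1$
and $u_2$ force $\la_2<0<\la_1$.

Let $\al<\al'$, and let $u,u'$ be the solutions of type $i$ in $K(\al),K(\al')$.
The ratio $u/u'$ attains its maximum $m$ over $K(\al)\cap\partial B(0,1)$ at some
point $x_0$. By comparison $u\le mu'$ in the set $D_1\subset K(\al)$ of
\eqref{mp}. If $|\la_i(\al)|\le|\la_i(\al')|$, then homogeneity gives $u\ge mu'$
on the part of the ray through $x_0$ lying in $D_1$. Lemma \ref{std} (vi) then
gives $u\equiv mu'$ in $D_1$. This is impossible, as $u'>0$ on
$\partial K(\al)\sem\{0\}$. So $|\la_i(\al)|>|\la_i(\al')|$.

\section{Proof of Theorem \ref{thmB} and of \eqref{rate}}\label{sec4}

In this section $p>n-1$.

\subsection{Proof of Theorem \ref{thmB}}
The function $f(\eta)-\eta_1$ is $C^1$ and strictly convex, tends to $\infty$ at
infinity, and has a negative minimum. So $\cC$ is a strictly convex body with
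outer normal $\cA(\eta)-e_1\ne0$ at $\eta\in\partial\cC$. The origin is the point
of $\partial\cC$ with normal $-e_1$. Elsewhere $\partial\cC$ is $C^2$ and, by
\eqref{f}$(b)$, has positive principal curvatures. It follows that $h$ vanishes
on $\partial K(\pi)$ and is positive and $C^2$ in $K(\pi)$. For $x\in K(\pi)$ the
maximum defining $h(x)$ is attained at $\eta=\nabla h(x)\ne0$, and for some
$\rho(x)>0$,
\begin{equation}\label{lag}
f(\eta)=\eta_1,\qquad \cA(\eta)=e_1+\rho(x)\,x .
\end{equation}
The inner product of the second equation with $\eta$ is
$pf(\eta)=f(\eta)+\rho h$. Thus
\begin{equation}\label{rho}
\rho=(p-1)f(\nabla h)/h ,
\end{equation}
which is $C^1$ and homogeneous of degree $-1$. Consequently
\begin{equation}\label{Lh}
\cL h=\nabla\cdot(\rho x)=(n-1)\rho ,
\end{equation}
and $h^{\la_0}$ is $\cA$-harmonic by \eqref{crit}. \qed

\medskip
By uniqueness, $u_1=(h/h(e_1))^{\la_0}$ in $K(\pi)$, so $\la_1(\pi)=\la_0$.

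We turn to \eqref{rate}. Write $\ep=\pi-\al$, $u=u_1$, and $\la=\la_1(\al)$. Since
$\la_1$ is decreasing and $\la_1(\pi/2)=1$, it is enough to treat
$0<\ep\le\ep_0$, where $\ep_0$ is small and depends only on the data.

\subsection{The upper bound in \eqref{rate}}
Put $U=h^{\la_0}$. For $x\in K(\pi)$ with $|x|=1$, let $\eta=\nabla h(x)$ and
$\ell=|\eta|^{p-1}$. As $\eta\in\cC$, we have $\ell\le c$. By \eqref{lag},
$\rho=|\cA(\eta)-e_1|$, so $1-c\ell\le\rho\le c$. Also
$\rho\ge\ip{\cA(\eta)-e_1}{\eta}/|\eta|=(p-1)f(\eta)/|\eta|\ge\ell/c$. Hence
$\rho\approx1$, and \eqref{rho} gives $h\approx|\eta|^p$. Since $D^2h\ge0$,
\eqref{Lh} and \eqref{f}$(b)$ give $|D^2h|\le c|\eta|^{2-p}$. Therefore, at $x$,
\begin{equation}\label{U}
|\nabla U|\approx U/\ell,\qquad |D^2U|\le cU/\ell^2,\qquad
U\approx\ell^\mu\ge\ell/c ,
\end{equation}
where the last inequality uses $\mu\le1$.

For $\eta\in\cC$ we have $\ip{x}{\eta}\le\ip{x+e_1}{\eta}-f(\eta)$. So
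$h(x)\le F(x+e_1)$ for all $x$, and $U\le c_1\ep^\mu$ on
$\partial B(0,1)\sem K(\al)$, with $c_1$ depending on the data. Put
\[
\tau=2c_1\ep^\mu,\qquad V=U-\tau|x|^{\la_0},\qquad \Gamma=\{V>0\}.
\]
Then $\Gamma$ is an open cone with $\bar\Gamma\sem\{0\}\subset K(\al)$. It
contains $e_1$ if $\ep_0$ is small, because $h(e_1)\ge1/c$. At points of
$\Gamma\cap\partial B(0,1)$, \eqref{U} lets us use \eqref{pert} with $w=U$,
$m=U(x)$, and $\gamma=c\tau$. We get
\[
|\cL V|\le c\tau\,U^{p-1}\ell^{-p},\qquad
f(\nabla V)/V\ge c^{-1}U^{p-1}\ell^{-p}.
\]
By \eqref{chain} and homogeneity, $V^{1+L\tau}$ is a subsolution in $\Gamma$ for
some $L$ depending only on the data. It is at most a constant multiple of $u$ on
$\Gamma\cap\partial B(0,1)$, and so in $\Gamma\cap B(0,1)$ by comparison.
Evaluating at $te_1$ and letting $t\to0$, we conclude that
\begin{equation}\label{up}
\la\le\la_0(1+L\tau)\le\la_0+c\,\ep^\mu .
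\end{equation}

\subsection{The lower bound in \eqref{rate}}
By \eqref{up} we may assume $\la\le(\la_0+\mu)/2$. In $\overline{K(\al)}$ we have
$|x+e_1|\ge\sin\ep$. So we can choose a new $\tau\approx\ep^\mu$ with
$F(x+e_1)^{\la_0}\ge2\tau$ there. The quotient
\[
\frac{u(x)}{F(x+e_1)^{\la_0}-\tau}
\]
vanishes on $\partial K(\al)$, and it tends to $0$ at infinity because
$\la<\mu$. It therefore attains its maximum at some $x_0\in K(\al)$. Multiply $u$
by a constant so that this maximum is $1$, and put $y=x_0+e_1$. Then
\[
H:=(u+\tau)^{1/\la_0}\le F(\cdot+e_1)\quad\text{in }K(\al),
\qquad H(x_0)=F(y).
\]
Since $u$ has no critical point, $H$ is $C^2$. Thus $\nabla H(x_0)=\nabla F(y)$
and, by \eqref{conj},
\[
D^2H(x_0)\le D^2F(y)=A^{-1},\qquad\text{where } A=D^2f(\nabla H(x_0)).
\]
So the $n$ eigenvalues of $A^{1/2}D^2H(x_0)A^{1/2}$ are at most $1$. Their sum is
$\cL H(x_0)$, which equals $n-1$ by \eqref{crit} and \eqref{conj}. Hence none of
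them is negative, that is, $D^2H(x_0)\ge0$.

In particular $H(tx_0)=(t^\la u(x_0)+\tau)^{1/\la_0}$ has a nonnegative second
derivative at $t=1$. This says that
\[
\la-1+\Big(\frac1{\la_0}-1\Big)\la\,\frac{u(x_0)}{u(x_0)+\tau}\ge0 .
\]
Since $u(x_0)+\tau=F(y)^{\la_0}$, the inequality rearranges to
\begin{equation}\label{low}
\la-\la_0\ge(1-\la_0)\,\la\,\frac{\tau}{F(y)^{\la_0}} .
\end{equation}
It remains to bound $y$. By Euler's identity for $F$ and for $u$,
\[
\frac{\mu}{\la_0}F(y)-F_{y_1}(y)=\ip{x_0}{\nabla H(x_0)}\le\frac{\la}{\la_0}F(y).
\]
So $(\mu-\la)F(y)\le|\nabla F(y)|\le cF(y)/|y|$. As $\mu-\la\ge(\mu-\la_0)/2$, we
get $|y|\le c$. Now \eqref{low} gives $\la-\la_0\ge\ep^\mu/c$. Together with
\eqref{up} this proves \eqref{rate}, and the proof of Theorem \ref{thmA} is
complete. \qed

\section{Closing remarks}\label{sec5}

The body $\cC$ is suggested by a conservation law. For an $\cA$-harmonic $u$
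without critical points, the field $f(\nabla u)e_1-u_{x_1}\cA(\nabla u)$ is
divergence free. Its flux is the $J$-integral of fracture mechanics \cite{R}. If
$u$ has degree $\la_0$, the field has degree $1-n$, and it is natural to ask that
it be radial. This means that $x$ is normal to a level set of $f(\eta)/\eta_1$ at
$\eta=\nabla u(x)$, and these level sets are the dilates of $\partial\cC$.

For the $p$-Laplacian, $f(\eta)=|\eta|^p/p$, Theorem \ref{thmB} shows that $u_1$ in
$K(\pi)$ is a constant multiple of
\[
|x|^{\la_0}\Big(\max_{|\varphi|\le\pi/2}\,
(\cos\varphi)^{1/(p-1)}\cos(\theta-\varphi)\Big)^{\la_0},
\qquad\text{where } x_1=|x|\cos\theta .
\]
The logarithmic derivative $\psi=\partial_\theta\log u_1$ is then the negative root
of
\[
(p-1)\psi^2-p\la_0\cot\theta\;\psi-\la_0^2=0,\qquad 0<\theta<\pi .
\]
For $\al=\pi$ and $\la=\la_0$ this solves, in closed form, the first order equation
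of Krol' which is discussed in \cite{ALV1} and displayed as (1.3) in \cite{ALV2}.

\begin{thebibliography}{AGHLV}

\bibitem[AKSZ]{AKSZ} H. Aikawa, T. Kilpel\"ainen, N. Shanmugalingam, and X. Zhong,
\emph{Boundary Harnack principle for $p$-harmonic functions in smooth Euclidean
domains}, Potential Anal. 26 (2007), 281--301.

\bibitem[AGHLV]{AGHLV} M. Akman, J. Gong, J. Hineman, J. Lewis, and A. Vogel,
\emph{The Brunn--Minkowski inequality and a Minkowski problem for nonlinear
capacity}, Mem. Amer. Math. Soc. 275 (2022); arXiv:1709.00447.

\bibitem[ALSV]{ALSV} M. Akman, J. Lewis, O. Saari, and A. Vogel,
\emph{The Brunn--Minkowski inequality and a Minkowski problem for $\cA$-harmonic
Green's function}, Adv. Calc. Var. 14 (2021), 247--302.

\bibitem[ALV1]{ALV1} M. Akman, J. Lewis, and A. Vogel, \emph{Note on an eigenvalue
problem for an ODE originating from a homogeneous $p$-harmonic function},
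St. Petersburg Math. J. 31 (2020), 241--250.

\bibitem[ALV2]{ALV2} M. Akman, J. Lewis, and A. Vogel, \emph{Note on an eigenvalue
problem with applications to a Minkowski type regularity problem in $\R^n$},
arXiv:1906.01576.

\bibitem[ASS]{ASS} S. Armstrong, B. Sirakov, and C. Smart, \emph{Singular solutions
of fully nonlinear elliptic equations and applications}, Arch. Ration. Mech. Anal.
205 (2012), 345--394.

\bibitem[A]{A} G. Aronsson, \emph{Construction of singular solutions to the
$p$-harmonic equation and its limit equation for $p=\infty$}, Manuscripta Math. 56
(1986), 135--158.

\bibitem[DS]{DS} D. De Silva and O. Savin, \emph{A short proof of boundary Harnack
inequality}, arXiv:1909.00062.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem[GV]{GV} K. Gkikas and L. V\'eron, \emph{The spherical $p$-harmonic
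eigenvalue problem in non-smooth domains}, J. Funct. Anal. 274 (2018), 1155--1176.

\bibitem[H]{H} T. Hara, \emph{Boundary Harnack principle for $p$-harmonic functions
on uniform domains}, arXiv:2612.00618.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio, \emph{Nonlinear
potential theory of degenerate elliptic equations}, Dover, 2006.

\bibitem[KV]{KV} S. Kichenassamy and L. V\'eron, \emph{Singular solutions of the
$p$-Laplace equation}, Math. Ann. 275 (1986), 599--615.

\bibitem[K]{K} I. N. Krol', \emph{The behaviour of the solutions of a certain
quasilinear equation near zero cusps of the boundary}, Trudy Mat. Inst. Steklov. 125
(1973), 140--146.

\bibitem[KM]{KM} I. N. Krol' and V. G. Maz'ya, \emph{The absence of the continuity
and H\"older continuity of the solutions of quasilinear elliptic equations near a
nonregular boundary}, Trudy Moskov. Mat. Ob\v{s}\v{c}. 26 (1972), 75--94.

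\bibitem[LN1]{LN1} J. Lewis and K. Nystr\"om, \emph{Boundary behavior and the Martin
boundary problem for $p$ harmonic functions in Lipschitz domains}, Ann. of Math. 172
(2010), 1907--1948.

\bibitem[LN2]{LN2} J. Lewis and K. Nystr\"om, \emph{Quasi-linear PDEs and
low-dimensional sets}, J. Eur. Math. Soc. 20 (2018), 1689--1746.

\bibitem[Ll]{Ll} J. G. Llorente, \emph{A note on $p$-harmonic measure},
arXiv:2609.12176.

\bibitem[LMTW]{LMTW} J. G. Llorente, J. Manfredi, W. Troy, and J.-M. Wu, \emph{On
$p$-harmonic measures in half-spaces}, Ann. Mat. Pura Appl. 198 (2019), 1381--1405.

\bibitem[Lu]{Lu} N. Lundstr\"om, \emph{Estimates for $p$-harmonic functions vanishing
on a flat}, Nonlinear Anal. 74 (2011), 6852--6860.

\bibitem[MZ]{MZ} J. Mal\'y and W. Ziemer, \emph{Fine regularity of solutions of
elliptic partial differential equations}, Amer. Math. Soc., 1997.

\bibitem[PV]{PV} A. Porretta and L. V\'eron, \emph{Separable $p$-harmonic functions in
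a cone and related quasilinear equations on manifolds}, J. Eur. Math. Soc. 11 (2009),
1285--1305.

\bibitem[R]{R} J. R. Rice, \emph{A path independent integral and the approximate
analysis of strain concentration by notches and cracks}, J. Appl. Mech. 35 (1968),
379--386.

\bibitem[S]{S} J. Serrin, \emph{Local behavior of solutions of quasi-linear
equations}, Acta Math. 111 (1964), 247--302.

\bibitem[To]{To} P. Tolksdorf, \emph{On the Dirichlet problem for quasilinear
equations in domains with conical boundary points}, Comm. Partial Differential
Equations 8 (1983), 773--817.

\bibitem[T]{T} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear
elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\end{thebibliography}
\end{document}
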